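\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up in a regularized NLS equation]{\bf The sharp threshold for blow-up \\ in a regularized nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear Schr\"odinger (NLS) equation with the operator $1-\mu^2\Delta$ in front of the time derivative has a bounded dispersion relation and is known to be free of collapse up to the energy-critical power. We prove that this range is sharp. For every energy-supercritical polynomial nonlinearity, focusing or defocusing, and in every dimension $d\geq3$, there are smooth compactly supported data of arbitrarily small energy whose solutions blow up in finite time. The same holds for perturbations of the continuous wave and of the planar black soliton. The singularity is a self-similar collapse of a thin ring soliton which is braked by its own radiation. A key step is a proof that the limiting equation has no exponentially localized traveling solitons in two or more dimensions.
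\end{abstract}

\maketitle

\section{Introduction}
\label{sec-1}

Intense laser pulses are described to leading order by the NLS equation
\begin{equation}
\label{nls-canon}
i\psi_t+\Delta\psi+F(|\psi|^2)\psi=0,
\end{equation}
where $\psi(t,x):\R\times\R^d\to\C$. Throughout the paper, $F$ is a real polynomial of degree $\sigma\geq1$ with leading coefficient $F_\sigma$. The equation is focusing if $F_\sigma>0$ and defocusing if $F_\sigma<0$. Solutions of (\ref{nls-canon}) may collapse in finite time, and a basic question about any refinement of the model is whether it removes these singularities.

The refinement studied here is the regularized NLS equation
\begin{equation}
\label{nls-ext}
i(1-\mu^2\Delta)\psi_t+\Delta\psi+F(|\psi|^2)\psi=0,\qquad \mu>0,
\end{equation}
which goes back to Colin and Lannes \cite{CL} and to Dumas, Lannes, and Szeftel \cite{DLS}. Its dispersion relation $|k|^2/(1+\mu^2|k|^2)$ is bounded and its conserved mass controls the $H^1$ norm. This was used in \cite{DLS} to exclude collapse for the cubic equation with $d\leq3$. Antonelli, Arbunich, and Sparber \cite[Theorem 1.3]{AAS} proved global well-posedness in $H^1(\R^d)$ for all pure powers with $(d-2)\sigma\leq2$. Pelinovsky and Plum \cite{PP} studied the cubic defocusing equation on the line with nonzero boundary conditions. They obtained local solutions near the black soliton and found the threshold of its spectral stability. To our knowledge, no singular solution of (\ref{nls-ext}) has been found for any $d$ or $F$.

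Our aim is to decide exactly when the regularization prevents blow-up. Let $e^{it/\mu^2}\psi(t,x)$ be equal to $u(|F_\sigma|t,x/\mu)$ in the defocusing case and to its complex conjugate in the focusing case. In both cases (\ref{nls-ext}) becomes
\begin{equation}
\label{nls}
iu_t=(1-\Delta)^{-1}N(u),\qquad N(u):=G(|u|^2)u,\qquad G:=\frac{\mu^{-2}+F}{F_\sigma}.
\end{equation}
The leading term of $N(u)$ is $f(u):=|u|^{2\sigma}u$, and we write $p:=2\sigma+1$.

Let $C_b^\infty$ be the space of functions which are bounded with all their derivatives. Each datum in $C_b^\infty$ generates a unique maximal solution in $C_b^\infty$, which can cease to exist only if its supremum norm becomes unbounded (see Section \ref{sec-2}). We begin with a simple extension of the result of \cite{AAS} to smooth solutions on an arbitrary background.

\begin{theorem}
\label{thm-global}
Let $(d-2)\sigma\leq2$, $\phi\in C_b^\infty$, and $v_0\in H^\infty(\R^d)$. The solution of (\ref{nls-ext}) with datum $\phi+v_0$ exists at least as long as the solution with datum $\phi$. In particular, it is global if $\phi=0$ or if $\phi$ is a standing wave.
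\end{theorem}

The main result states that regularity fails in all remaining cases. Denote by $d_0$ the lowest dimension in which $(d-2)\sigma>2$, so that
$$
d_0=5\ \ \mbox{for }\sigma=1,\qquad d_0=4\ \ \mbox{for }\sigma=2,\qquad d_0=3\ \ \mbox{for }\sigma\geq3.
$$

\begin{theorem}
\label{thm-blowup}
Let $(d-2)\sigma>2$ and $\phi\in C_b^\infty$. If $d>d_0$, assume that $\phi$ is radial in the last $d-d_0+1$ variables. For every sufficiently small $T>0$ and every $s<\frac d2-\frac1\sigma$, there are functions $v_0\in C_c^\infty(\R^d)$ of arbitrarily small $H^s$ norm such that the solution of (\ref{nls-ext}) with datum $\phi+v_0$ is smooth on $[0,T)$ and
\begin{equation}
\label{rate}
\lim_{t\to T^-}(T-t)^{\beta}\|\psi(t)\|_{L^\infty}\in(0,\infty).
\end{equation}
The exponent $\beta>0$ can be chosen to depend on $\sigma$ only.
\end{theorem}

\begin{remark}
Taking $\phi=0$, we see that all data in $C_c^\infty(\R^d)$ give global smooth solutions if and only if $(d-2)\sigma\leq2$, whatever the value of $\mu$ and the sign of the nonlinearity. Theorem \ref{thm-blowup} allows values of $s$ for which $H^s\subset H^1\cap L^{p+1}$, so the perturbation is small in the energy space. For $d=d_0$, the data which blow up are dense in the energy space.
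\end{remark}

\begin{remark}
The equation of \cite{PP} corresponds to $F(|\psi|^2)=2(1-|\psi|^2)$, with the black soliton $\phi=\tanh(x_1)$. All its smooth localized perturbations are global for $d\leq4$, whereas arbitrarily small ones blow up for every $d\geq5$.
\end{remark}

For the defocusing equation (\ref{nls-canon}), supercritical blow-up was discovered by Merle, Rapha\"el, Rodnianski, and Szeftel \cite{MRRS} for certain dimensions and powers. Further cases, including low dimensions, were obtained recently in \cite{BCGS,OAI}. These constructions do not apply to (\ref{nls}), whose small-scale limit is $-i\Delta u_t=f(u)$. Theorem \ref{thm-blowup} rests on the following self-similar solutions of this limiting equation.

\begin{theorem}
\label{thm-profile}
For every sufficiently large integer $\ell$, there are $\zeta\in\C$ and a nonzero function $U\in C^\infty(\R^{d_0})$, with angular dependence $e^{i\ell\theta}$ in the $(x_1,x_2)$ plane, such that
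\begin{equation}
\label{profile}
i(\zeta+x\cdot\nabla)U=(-\Delta)^{-1}f(U),\qquad \sup_x\,\jp{x}^{\frac{d_0+2}{2p}}|U(x)|<\infty .
\end{equation}
The number $\alpha:=\Re\zeta$ satisfies $\alpha>\frac{d_0+2}{2p}>\frac1\sigma$ and tends to $\frac{d_0}{p+1}$ as $\ell\to\infty$.
\end{theorem}

Each of these profiles yields (\ref{rate}) with $\beta=\alpha/(2\sigma\alpha-2)$. The large angular momentum confines $U$ to a thin neighborhood of a circle or a torus. The cross-section has such a low dimension that the nonlinearity is subcritical there and supports a soliton. Supercriticality in the full space acts as a weak force which pulls the ring towards the origin. The moving ring leaves an oscillatory wake, and a self-similar solution arises when the resulting drag equals the force. We never compute the drag. It is enough to know that it does not vanish, and this is the content of our last result.

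\begin{theorem}
\label{thm-travel}
Let $n\geq2$ and $c\in\R\setminus\{0\}$. If $w\in C(\R^n)$ satisfies $|w(x)|\leq Ce^{-\kappa|x|}$ for some $\kappa>0$ and solves
\begin{equation}
\label{travel}
(1+ic\partial_1)(1-\Delta)w=f(w)
\end{equation}
in the sense of distributions, then $w=0$.
\end{theorem}

\begin{remark}
Several ingredients have precedents. Self-similar profiles made of a ground state and a small oscillatory tail were constructed for the slightly mass-supercritical focusing equation (\ref{nls-canon}) by Bahri, Martel, and Rapha\"el \cite{BMR}. Their small parameter is the distance to the critical power, whereas ours is $1/\ell$. Concentration on symmetric submanifolds is classical for elliptic equations \cite{AMN}, and the wake is the Cherenkov radiation of fiber optics \cite{AK}. The proof of Theorem \ref{thm-travel} combines an expansion in decaying exponentials, as used for breathers in \cite{Kich}, with the idea from scattering theory that multi-particle thresholds can be separated by analyticity \cite{Aks}. The truncation of a profile with control of finitely many unstable modes follows the general strategy of \cite{MRRS}. The use of a lower-dimensional singularity to produce blow-up on a sphere is due to Rapha\"el \cite{Raph}.
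\end{remark}

Section \ref{sec-2} contains the local theory and the proof of Theorem \ref{thm-global}. Theorems \ref{thm-travel}, \ref{thm-profile}, and \ref{thm-blowup} are proved, in this order, in Sections \ref{sec-3}, \ref{sec-4}, and \ref{sec-5}. Auxiliary notation is local to each section. Open questions are collected in Section \ref{sec-6}.

\section{Well-posedness and global regularity}
\label{sec-2}

The kernel of $(1-\Delta)^{-1}$ and its gradient are integrable, so this operator maps $C_b^k$ to $C_b^{k+1}$. Hence (\ref{nls}) is an ordinary differential equation in every $C_b^k$, and by induction on $k$ all these norms stay bounded on finite time intervals as long as the supremum norm does. The difference of two solutions in $C_b^\infty$ solves a real-linear equation with coefficients in $C_b^\infty$. It therefore remains in $H^\infty$ if it starts there.

\begin{proof}[Proof of Theorem \ref{thm-global}]
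Let $u_b$ be the background solution of (\ref{nls}) on a compact time interval, and let $u_b+v$ be the perturbed solution. Then $i(1-\Delta)v_t=g$, where
$$
g:=N(u_b+v)-N(u_b)=f(v)+O(|v|+|v|^{p-1}).
$$
With $\mathcal G(u):=\int_0^{|u|^2}G(s)\,ds$, define the relative Hamiltonian
$$
\hat H:=\int\left[\mathcal G(u_b+v)-\mathcal G(u_b)-2\Re\big(\overline{N(u_b)}\,v\big)\right]dx .
$$
Its integrand is $|v|^{p+1}/(\sigma+1)+O(|v|^2+|v|^p)$. In $d\hat H/dt$, the contribution of $v_t$ is $2\Re\int\bar gv_t=0$, and the contribution of $\partial_tu_b$ is bounded by $C\int(|v|^2+|v|^p)$. The same bound holds for $\frac{d}{dt}\|v\|_{H^1}^2=2\Im\int\bar vg$. Gronwall's inequality for $\hat H+C\|v\|_{H^1}^2$ with large $C$ shows that $v$ is bounded in $H^1$.

If $d\leq2$, this bounds $v$ in every $L^q$ with $2\leq q<\infty$. If $d\geq3$, then $|v|^{2\sigma}$ is bounded in $L^\infty+L^{d/2}$. The Hardy--Littlewood--Sobolev inequality gives $\|v_t\|_{L^q}\leq C_q\|v\|_{L^q}$ for $3<q<\infty$, so these norms are bounded as well. Finally, $\|v_t\|_{L^\infty}\leq C\|g\|_{L^{2d}}\leq C$, and the solution can be continued.
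\end{proof}

\section{Nonexistence of traveling solitons}
\label{sec-3}

Let $w$ be as in Theorem \ref{thm-travel} and put $\Phi:=(1+ic\partial_1)w=(1-\Delta)^{-1}f(w)$. The function $\Phi$ has one more derivative than $w$, and $w$ is recovered from $\Phi$ by integration in $x_1$ from either end of the line. After decreasing $\kappa$, we may therefore assume that $\kappa<1$ and that all derivatives of $w$ are $O(e^{-\kappa|x|})$.

Write $x=(x',z)\in\R^m\times\R$ with $m=n-1\geq1$. A hat denotes the Fourier transform in $x'$, normalized so that products become convolutions. We abbreviate $\hat f:=\widehat{f(w)}$ and set
$$
E_N(\xi):=\sqrt{N^2+|\xi|^2},\qquad g^\dagger(\xi,\cdot):=\overline{g(-\xi,\cdot)} .
$$
Equation (\ref{travel}) reads
\begin{equation}
\label{fourier}
(1-c\xi_1)\hat w=\hat\Phi=\frac1{2E_1}\int_\R e^{-E_1|z-s|}\hat f(\xi,s)\,ds,\qquad
\hat f=\hat w*\hat w^\dagger*\hat w*\dots*\hat w,
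\end{equation}
with $p$ alternating factors. In particular, $\hat f=(E_1^2-\partial_z^2)\hat\Phi$ vanishes for all $z$ on the resonant plane $\Gamma:=\{c\xi_1=1\}$. We shall expand $\hat f$ as $z\to+\infty$ and show that each term must vanish on $\Gamma$ separately.

For $\Lambda>0$ and $1\leq N\leq\infty$, let $\cD_N^\Lambda$ consist of the functions $g(\xi,z)$ such that
$$
|\partial_\xi^\nu g(\xi,z)|\leq C_{\nu,k,\varepsilon}\,\jp{\xi}^{-k}\,e^{\varepsilon z-\min(E_N(\xi),\Lambda)z},\qquad z\geq0,
$$
for all multi-indices $\nu$, all $k$, and all $\varepsilon>0$. Since $E_N(\xi)+E_{N'}(\xi')\geq E_{N+N'}(\xi+\xi')$,
\begin{equation}
\label{product}
\cD_N^\Lambda*\cD_{N'}^\Lambda\subset\cD_{N+N'}^{\Lambda+\min(1,\Lambda)} .
\end{equation}
If $g\in\cD_N^\Lambda$ vanishes on $\Gamma$, then $g/(1-c\xi_1)\in\cD_N^\Lambda$. This follows from Taylor's formula, used within distance $\varepsilon$ of $\Gamma$.

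\begin{lemma}
\label{lem-amplitude}
We have $\hat w\in\cD_1^\Lambda$ and $\hat f\in\cD_p^\Lambda$ for every $\Lambda$. There is a real-analytic function $a:\R^m\to\C$ such that
\begin{equation}
\label{volterra}
(1-c\xi_1)\big(\hat w-ae^{-E_1z}\big)=\mathcal S\hat f,\qquad
\mathcal Sg:=-\int_z^\infty\frac{\sinh(E_1(s-z))}{E_1}\,g(\xi,s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Initially $\hat w\in\cD_1^\kappa$. If $\hat w\in\cD_1^\Lambda$ with $\Lambda\geq\kappa$, then $\hat f\in\cD_p^{\Lambda+\kappa}$ by (\ref{product}), and $\hat w\in\cD_1^{\Lambda+\kappa}$ by (\ref{fourier}). Iteration gives the first claim. Since $E_p>E_1$, formula (\ref{volterra}) follows from (\ref{fourier}) with
$$
(1-c\xi_1)\,a(\xi)=\frac1{2E_1}\int_\R e^{E_1s}\hat f(\xi,s)\,ds .
$$
The functions $\hat f(\cdot,s)$ are holomorphic and uniformly bounded for $|\Im\xi|<\kappa/2$. On a small real cube around a given $\xi_0$ they are $O(e^{(\varepsilon-E_p(\xi_0))s})$ as $s\to+\infty$. The two-constants theorem, applied in each variable, extends this bound to a complex neighborhood of $\xi_0$ with $2\varepsilon$ in place of $\varepsilon$. Thus the integral is analytic near $\xi_0$. It vanishes on $\Gamma$, so $a$ is analytic.
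\end{proof}

The terms of the expansion are Laplace transforms of measures in $(\xi,\Omega)\in\R^m\times\R$. For an integer $N\geq2$, let $\mathcal A_N$ be the set of densities
$$
\fm(\xi,\Omega)=\varphi(\xi,X)\,X_+^{s_N-1},\qquad X=\Omega-E_N(\xi),\qquad s_N=\tfrac m2(N-1),
$$
where $\varphi$ is real-analytic in a neighborhood of $\R^m\times[0,\infty)$. For $N=1$ the factor $X_+^{s_N-1}$ is replaced by the Dirac mass $\delta(X)$. We call $[\fm](\eta):=\varphi(N\eta,0)$ the threshold amplitude of $\fm$.

\begin{lemma}
\label{lem-convolution}
If $\fm\in\mathcal A_N$ and $\fm'\in\mathcal A_{N'}$, then their convolution in $(\xi,\Omega)$ belongs to $\mathcal A_{N+N'}$, and $[\fm*\fm']=C_{N,N'}(\eta)\,[\fm]\,[\fm']$ with $C_{N,N'}(\eta)>0$.
\end{lemma}

\begin{proof}
Let $X=\Omega-E_{N+N'}(\xi)$. The convolution is an integral over those $\xi'\in\R^m$ and $X_1,X_2\geq0$ for which $X_1+X_2+D=X$, where
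$$
D:=E_N(\xi')+E_{N'}(\xi-\xi')-E_{N+N'}(\xi).
$$
As a function of $\xi'$, $D$ is analytic, has positive definite Hessian, and attains its minimum $0$ at $\xi_0=N\xi/(N+N')$. Put $\xi'=\xi_0+r\theta$ with $|\theta|=1$. Then $t=r\sqrt{D/r^2}$ is an analytic diffeomorphism of the line $r\in\R$, which depends analytically on $(\xi,\theta)$. We have $d\xi'=t^{m-1}J\,dt\,d\theta$ with analytic $J>0$, and both $\xi'$ and $J$ are invariant under $(t,\theta)\mapsto(-t,-\theta)$.

Now scale $t$ by $\sqrt X$ and $X_1,X_2$ by $X$. This extracts the power $s_N+s_{N'}+\frac m2-1=s_{N+N'}-1$ of $X$. What remains is the integral of $\varphi\varphi'J$ against a fixed finite positive measure on a compact set. It is analytic in $(\xi,\sqrt X)$ and even in $\sqrt X$, hence analytic in $(\xi,X)$. At $X=0$ it is a positive multiple of $\varphi(\xi_0,0)\varphi'(\xi-\xi_0,0)$.
\end{proof}

Choose $\chi_\Lambda\in C_c^\infty(\R)$ equal to $1$ on $[0,\Lambda]$, and define
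$\cL\fm(\xi,z):=\int\chi_\Lambda(\Omega)e^{-\Omega z}\fm(\xi,\Omega)\,d\Omega$.
Then $\cL$ maps $\mathcal A_N$ to $\cD_N^\Lambda$, and
\begin{equation}
\label{laplace}
\cL\fm*\cL\fm'-\cL(\fm*\fm')\in\cD_\infty^\Lambda,
\end{equation}
because the cutoffs agree where $\Omega+\Omega'\leq\Lambda$. From now on the indices $N,N',N_i$ range over $\{1,1+2\sigma,1+4\sigma,\dots\}$.

\begin{lemma}
\label{lem-expansion}
Let $\fm_1=a(\xi)\delta(\Omega-E_1)$. For $N>1$, the recursion
\begin{equation}
\label{recursion}
\fn_N=\sum_{N_1+\dots+N_p=N}\fm_{N_1}*\fm_{N_2}^\dagger*\dots*\fm_{N_p},\qquad
\fm_N=\frac{\fn_N}{(1-c\xi_1)(E_1^2-\Omega^2)}
\end{equation}
defines elements of $\mathcal A_N$, and every $\fn_N$ vanishes for $\xi\in\Gamma$. For all $N$ and $\Lambda$,
\begin{equation}
\label{expansion}
\hat f-\sum_{1<N'\leq N}\cL\fn_{N'}\in\cD^\Lambda_{N+2\sigma},\qquad
\hat w-\sum_{N'\leq N}\cL\fm_{N'}\in\cD^\Lambda_{N+2\sigma}.
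\end{equation}
\end{lemma}

\begin{proof}
We first show that the first relation in (\ref{expansion}) implies the second. We have $\mathcal Se^{-\Omega z}=e^{-\Omega z}/(E_1^2-\Omega^2)$ for $\Omega>E_1$. In the region $E_1<\Lambda-1$, formula (\ref{volterra}) therefore shows that $(1-c\xi_1)$ times the second remainder is $\mathcal S$ applied to the first, and it obeys the same bounds there. In the region $E_1>\Lambda-2$, every term obeys the bounds of $\cD_\infty^{\Lambda-2}$. So the second remainder lies in $\cD_{N+2\sigma}^{\Lambda-2}$. This suffices, since $\Lambda$ is arbitrary and replacing $\chi_\Lambda$ by $\chi_{\Lambda-2}$ produces an error in $\cD_\infty^{\Lambda-2}$.

For $N=1$, the first relation is Lemma \ref{lem-amplitude}. Suppose that the lemma holds for indices below $N$. Then $\fn_N\in\mathcal A_N$ by Lemma \ref{lem-convolution}. Inserting the known expansion of $\hat w$ into $\hat f$ and using (\ref{product}) and (\ref{laplace}), we obtain the first relation for $N$. Fix $\xi\in\Gamma$ and $\Lambda>E_N(\xi)$. Both $\hat f$ and the earlier $\fn_{N'}$ vanish at $\xi$, so $e^{E_Nz}\cL\fn_N(\xi,z)$ decays exponentially. By Watson's lemma, the analytic factor of $\fn_N(\xi,\cdot)$ has zero Taylor series at $X=0$, and hence it vanishes identically. Division by $1-c\xi_1$ thus preserves analyticity. Since $\Omega\geq E_N>E_1$ on the support, $\fm_N\in\mathcal A_N$.
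\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-travel}]
At the threshold, (\ref{recursion}) gives
$$
[\fn_N](\eta)=(1-cN\eta_1)(1-N^2)\,[\fm_N](\eta).
$$
Write $N=1+2\sigma j$ and $N_i=1+2\sigma j_i$. Every term of $\fn_N$ has $\sum j_i=j-1$. If $|c\eta_1|\leq1/N$, then $1\pm cN'\eta_1>0$ for all $N'<N$. By Lemma \ref{lem-convolution} and induction, all contributions to the threshold amplitude have the same sign:
$$
[\fn_N]=(-1)^{j-1}C_N(\eta)\,a^{\frac{N+1}2}(a^\dagger)^{\frac{N-1}2},\qquad C_N(\eta)>0\quad\mbox{for }|c\eta_1|\leq1/N .
$$
Since $\fn_N$ vanishes on $\Gamma$, the product $aa^\dagger$ vanishes on each of the planes $c\eta_1=1/N$ with $N>1$. These planes accumulate at $\eta_1=0$ and $a$ is analytic, so $a=0$. Consequently all $\fm_N$ vanish, and (\ref{expansion}) shows that $w$ and $\Phi$ are $O(e^{-\Lambda z})$ for every $\Lambda>0$, uniformly in $x'$.

We finish by unique continuation. Let $\|\cdot\|$ be the norm of $L^2(\R^m,e^{\kappa x_1/2}dx')$. By interpolation, $e^{\Lambda z}\|w(z)\|$ is bounded. This norm corresponds to the Fourier transform on $\Im\xi_1=\kappa/4$, where $|1-c\xi_1|\geq|c|\kappa/4$ and $E:=\sqrt{1+\xi\cdot\xi}$ has positive real part. There
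$$
(\partial_z+E-\Lambda)\big(e^{\Lambda z}\hat\Phi\big)=e^{\Lambda z}\int_z^\infty e^{-E(s-z)}\hat f\,ds,
$$
and $e^{\Lambda z}\hat\Phi\to0$ as $z\to\pm\infty$. Integrating from the end dictated by the sign of $\Re E-\Lambda$, we get $\sup_ze^{\Lambda z}|\hat\Phi|\leq\Lambda^{-1}\int e^{\Lambda s}|\hat f|\,ds$. Plancherel's theorem and Minkowski's inequality yield
$$
\sup_ze^{\Lambda z}\|w(z)\|\leq\frac C\Lambda\Big(\int_\R\sup_{x'}|w(x',s)|^{2\sigma}ds\Big)\sup_ze^{\Lambda z}\|w(z)\| .
$$
For large $\Lambda$ this forces $w=0$.
\end{proof}

\section{Existence of self-similar profiles}
\label{sec-4}

In this section $d=d_0$. We set
$$
j:=\lfloor d/2\rfloor,\qquad n:=d-j,\qquad h:=\frac1{j\ell},\qquad \gamma:=(d-2)\sigma-2>0 .
$$
Thus $n=2$ if $\sigma\geq2$ and $n=3$ if $\sigma=1$, so $f$ is energy-subcritical on $\R^n$. Identify $\R^d$ with $\C^j\times\R^{d-2j}$. A function is called \emph{equivariant} if each rotation $z_i\mapsto e^{i\theta}z_i$ multiplies it by $e^{i\ell\theta}$, if it is symmetric in $z_1,z_2$ when $j=2$, and if it is even in $x_d$ when $d$ is odd.

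Let $S\subset\R^d$ be the sphere of radius $1/h$ and let $\cM:=\R\times S$, with first coordinate $y$. Put
$$
A:=-\Delta_S+\tfrac14h^2(d-2)^2,\qquad K:=(A-\partial_y^2)^{-1}.
$$
For $c>0$, $b>0$, and $\epsilon:=hb$, the substitution
\begin{equation}
\label{emden}
U(x)=(ch^3)^{-\frac1{2\sigma}}\,|x|^{-\frac{d-2}2}\,w\Big(\frac{\log|x|}h,\frac x{h|x|}\Big),\qquad
\zeta=\frac{d-2}2-b-\frac i{ch}
\end{equation}
transforms the equation in (\ref{profile}) into
\begin{equation}
\label{cylinder}
w+ic(w_y-\epsilon w)=K\big(e^{-\gamma hy}f(w)\big).
\end{equation}
We solve (\ref{cylinder}) for an equivariant $w$ and for the two parameters $c$ and $b$.

On equivariant functions, the angular derivatives in $-\Delta_S$ produce the potential $\ell^2\sum|z_i|^{-2}$. It is at least $1$, with equality exactly on the torus $\mathbb T:=\{|z_1|=\dots=|z_j|=(h\sqrt j)^{-1}\}$. In particular, $A\geq1$ on such functions. They are determined by their restriction to the slice $\{z_1,\dots,z_j>0\}$, which is part of an $(n-1)$-dimensional sphere and meets $\mathbb T$ at one point. We use normal coordinates $y'\in\R^{n-1}$ centered at this point, so that $r:=|y'|$ is the distance to $\mathbb T$. The axes are chosen so that the discrete symmetries mean evenness in each component of $y'$.

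We divide the surface measure of $S$ by the volume of $\mathbb T$. It then becomes a measure bounded by $dy'$. For $r\leq1/(2h)$ it is comparable to $dy'$, and both the measure and the coefficients of $A-\partial_y^2$ differ by $O(h(1+r))$ from $dy'$ and from the coefficients of $1-\Delta_{\R^n}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(S)$, and $\jp{\cdot,\cdot}$ for the inner product of $L^2(\cM)$. Both products are antilinear in the first argument.

To invert the left side of (\ref{cylinder}), let $h\leq c\leq\frac12$, let $b$ be bounded, and define
$$
k:=\frac1c-i\epsilon,\qquad Jg:=-i\int_{-\infty}^ye^{ik(y-s)}g(s)\,ds,\qquad
\Pi:=c^{-2}(k^2+A)^{-1}.
$$
Note that $|e^{iky}|=e^{\epsilon y}$. The left side of (\ref{cylinder}) is $c(k+i\partial_y)w$, and $J$ inverts $k+i\partial_y$. For bounded $g$ which decay exponentially as $y\to-\infty$, at a rate independent of $h$, we set
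\begin{equation}
\label{splitting}
\cT g:=c^{-1}JKg=cJ\Pi g+c(k-i\partial_y)K\Pi g .
\end{equation}
The second equality is checked by applying $c(k+i\partial_y)$ and using $1+(k^2+\partial_y^2)K=(k^2+A)K$. The first term on the right carries the wake. We also need the averaging operator $P:=(1-2c^2\Delta_S)^{-1}$, which preserves positivity and integrals over $S$.

Fix a small $\kappa\in(0,\frac1{4p}]$, depending only on $\sigma$. A positive weight $\omega$ is called \emph{admissible} if $\log\omega$ is $2p\kappa$-Lipschitz.

\begin{lemma}
\label{lem-weights}
For small $h$ and admissible $\omega$, the following hold with uniform constants.
\begin{itemize}
\item[(i)] If $g$ is equivariant and $|g|\leq\omega$, then $|Kg|+|\nabla Kg|\leq C\omega$.
\item[(ii)] $|\Pi g|\leq2P|g|$ and $P\omega\leq C\omega$.
\item[(iii)] If $|g|+|\nabla g|\leq\omega$, then $|\Pi g-g|\leq Cc\,\omega$.
\end{itemize}
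\end{lemma}

\begin{proof}
Let $|\cdot-X|$ be the Euclidean distance to a point $X$ of $\cM$ or $S$. The function $\Psi=\exp(8p\kappa\jp{\cdot-X})$ dominates $\omega^2/\omega(X)^2$, and $\Delta\Psi\leq C\kappa\Psi\leq\frac12\Psi$ if $\kappa$ is small. Hence $e^{t\Delta}\omega\leq Ce^{t/2}\omega$, and the same holds for $\omega^2$. For equivariant $g$, Kato's inequality and the lower bound on the angular potential give $|e^{t\Delta}g|\leq e^{-t}e^{t\Delta}|g|$. Integration in $t$ and interior elliptic estimates prove (i). Part (ii) follows from the heat kernel representations of $\Pi$ and $P$, since $\Re k^2\geq1/(2c^2)$. For (iii), note that $\Pi1=1+O(c)$ and that $P(|\cdot-X|^2)(X)\leq Cc^2$, because $\Delta_S|\cdot-X|^2\leq C$. Now apply (ii) and the Cauchy--Schwarz inequality to $g-g(X)$.
\end{proof}

Let $Q$ be the positive radial ground state of $(1-\Delta)Q=Q^p$ on $\R^n$. It is $O(e^{-|(y,y')|})$ with its derivatives. By the nondegeneracy theorem \cite{Kwong,Wein}, the $L^2$ kernel of the real-linear operator $1-\Delta-f'(Q)$ is spanned by $iQ$ and the first derivatives of $Q$. Take a nonzero smooth radial $\chi_0\geq0$ supported in the unit ball, and put $q_0=i\chi_0$, $q_1=y\chi_0$, and $\lambda q:=\lambda_0q_0+\lambda_1q_1$ for $\lambda\in\R^2$. The real inner products of $(q_0,q_1)$ with $(iQ,Q_y)$ form an invertible diagonal matrix.

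We cut $Q$ off smoothly in $\frac1{4h}\leq r\leq\frac1{2h}$ and regard $Q,q_0,q_1$ as equivariant functions on $\cM$. With $\omega_0:=e^{-\kappa\max(|y|,r)}$, Lemma \ref{lem-weights} gives
\begin{equation}
\label{ground}
|Kf(Q)-Q|\leq Ch\,\omega_0 .
\end{equation}

\begin{lemma}
\label{lem-linear}
Let $h$ be small, and let $Z$ be continuous and equivariant with $\|Z\|_-:=\sup\omega_0|Z|<\infty$. There is a unique pair $(v,\lambda)$, with $v$ in the same class, such that
$$
v=Z+K\big(f'(Q)v+\lambda q\big),\qquad \Re\jp{q_0,v}=\Re\jp{q_1,v}=0 .
$$
It satisfies $|\lambda|+\sup\omega_0^{-1}\big(|v-Z|+|\nabla(v-Z)|\big)\leq C\|Z\|_-$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-weights}, the system is Fredholm of index zero, and the left side of the estimate is at most $C(\|v\|_-+|\lambda|)$. It suffices to prove $\|v\|_-+|\lambda|\leq C\|Z\|_-$. If this fails, there is a sequence $h\to0$ with $\|v\|_-+|\lambda|=1$ and $\|Z\|_-\to0$. A subsequence converges locally uniformly to a nontrivial solution of $(1-\Delta-f'(Q))v=\lambda q$ on $\R^n$. The limit decays exponentially, is even in each component of $y'$, and is orthogonal to $q_0,q_1$. Pairing with $iQ$ and $Q_y$ gives $\lambda=0$, and then nondegeneracy gives $v=0$, a contradiction.
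\end{proof}

We now formulate a fixed point problem in which the wake is truncated and the source contains the multipliers $\lambda$. Both modifications will be removed afterwards. We first fix a small $\eta>0$ and then let $h\to0$. Constants $C$ are independent of $\eta$ and $h$, and $o(\cdot)$ refers to $h\to0$. Put
$$
\delta:=\frac{\sqrt h}\eta,\qquad L:=\frac1\kappa\log\frac1\delta,\qquad \rho:=\min(\delta,e^{-\kappa r}),\qquad
\omega:=\begin{cases}\omega_0,&y\leq L,\\ \rho\,e^{\gamma h(y-L)/p},&y\geq L.\end{cases}
$$
The weights $\omega$ and $\omega^p$ are admissible. Let $\mathcal K$ be the convex set of all $(v,B,\lambda,c,b)$, with equivariant $v\in C(\cM)$ and $B\in C(S)$, such that
$$
|v|\leq\eta\omega,\qquad |B|\leq\eta^2e^{-2\kappa r},\qquad |\lambda|\leq\eta,\qquad
h\leq c\leq\eta^4,\qquad \frac\gamma{p+2}\leq b\leq\frac\gamma p .
$$
Let $\chi(y)$ be a smooth step, increasing from $0$ for $y\leq-1$ to $1$ for $y\geq0$. For a point of $\mathcal K$, define
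$$
\cN:=\sup_S\frac{(P|B|^p)^{1/p}}\rho,\qquad W:=\frac{\chi e^{iky}B}{\max(1,\cN)},\qquad
w:=Q+v+W,\qquad g:=e^{-\gamma hy}f(w)+\lambda q .
$$
The image $(v',B',\lambda',c',b')$ of this point is given as follows. First,
\begin{equation}
\label{wake}
B':=-ic\int_{-\infty}^Le^{-iks}\,\Pi g(s)\,ds .
\end{equation}
Next, $(v',\lambda')$ is the solution in Lemma \ref{lem-linear} for
\begin{equation}
\label{def-Z}
Z:=\cT g-\chi e^{iky}B'-Q-K\big(f'(Q)v+\lambda q\big).
\end{equation}
Finally, $c'$ and $b'$ are the points of the respective intervals which are closest to
\begin{equation}
\label{update}
c+\min(I_1,1-\cN)\quad\mbox{and}\quad b+I_2,\qquad
I_1:=\Im\jp{\lambda q,w},\quad I_2:=-\Im\jp{\lambda q,Kg}.
\end{equation}

\begin{lemma}
\label{lem-fixed}
This map has a fixed point in $\mathcal K$. At any fixed point, $|B|\leq Cce^{-2\kappa r}$ and
\begin{equation}
\label{fixed}
w=\cT g-\Big(1-\frac1{\max(1,\cN)}\Big)\chi e^{iky}B .
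\end{equation}
\end{lemma}

\begin{proof}
Since $p\epsilon\leq\gamma h$, we have $|g|\leq C\min(1,e^{\kappa y})$. The truncation ensures that
\begin{equation}
\label{truncation}
P|W|^p\leq\chi e^{p\epsilon y}\rho^p\leq C\omega^p,
\end{equation}
where we used $hL\to0$. Hence $|\Pi g|\leq Ce^{-\gamma hy}\omega^p$, which implies
$$
|\Pi g|\leq C\omega^{5/2}\quad\mbox{for }y\leq L,\qquad |\Pi g|\leq C\rho^p\quad\mbox{for }y\geq L .
$$
It follows that $|B'|\leq Cce^{-2\kappa r}\leq\eta^2e^{-2\kappa r}$.

With $g_0:=f(Q)+f'(Q)v+\lambda q$, formula (\ref{splitting}) gives $Z=Z_1+Z_2+Z_3$, where
\begin{align*}
Z_1&=cJ\Pi g-\chi e^{iky}B',\qquad\qquad Z_2=K\Pi(g-g_0),\\
Z_3&=-ic(\epsilon+\partial_y)K\Pi g+(\Pi-1)Kg_0+Kf(Q)-Q .
\end{align*}
For $y\leq0$, both terms of $Z_1$ are $O(c\,\omega)$. For $y\geq0$ we have $Z_1=-ic\int_L^ye^{ik(y-s)}\Pi g\,ds$. This is $O(c\,\omega)$ if $y\leq L$, while for $y\geq L$
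$$
|Z_1|\leq Cc\,\epsilon^{-1}\rho^pe^{\epsilon(y-L)}\leq Cch^{-1}\delta^2\omega\leq C\eta^2\omega .
$$
Taylor's formula gives
$$
|g-g_0|\leq Ch\omega+Ce^{-\gamma hy}\big(|Q|^{p-2}|v|^2+|v|^p+|Q|^{p-1}|W|+|W|^p\big).
$$
All terms but the last are $O(\eta^2\omega)$, and $e^{-\gamma hy}P|W|^p\leq C\delta^2\omega$ by (\ref{truncation}). Thus $|Z_2|\leq C\eta^2\omega$. Lemma \ref{lem-weights} and (\ref{ground}) give $|Z_3|\leq Cc\,\omega$. Altogether $|Z|\leq C\eta^2\omega$, and Lemma \ref{lem-linear} yields $|v'|\leq C\eta^2\omega$ and $|\lambda'|\leq C\eta^2$. So $\mathcal K$ is mapped into itself.

The set $\mathcal K$ is closed in the topology of locally uniform convergence. The map is continuous in this topology, by dominated convergence and because $\omega_0\omega\to0$ at infinity. For fixed $h$, the functions $v'$ and $B'$ are locally Lipschitz uniformly over $\mathcal K$, so the image is relatively compact. The Schauder--Tychonoff theorem provides a fixed point. There (\ref{def-Z}) gives $Q+v=\cT g-\chi e^{iky}B$, which is (\ref{fixed}).
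\end{proof}

For the rest of the section we work at a fixed point. Split $g=g_1+g_2$ with $g_1:=1_{y<L}\,g$, and let $w_1:=\cT g_1$. Introduce the mass density and the mass density of the wake,
$$
\|u(y)\|_*^2:=(u,Au)+\|u_y\|^2,\qquad \cF:=(B,AB)+|k|^2\|B\|^2 .
$$

\begin{lemma}
\label{lem-flux}
We have $\cF\leq C\min(1,c^2L^2)$ and $\cN\leq C\eta\,(1+\cF/h)^{1/2}$. Moreover,
\begin{gather}
\label{w1}
\|w_1(y)-1_{y>0}\,e^{iky}B\|_*\leq Ce^{-\kappa|y|}\qquad\mbox{for }y\neq0,\\
\label{cross}
|\jp{g_1,\cT g_2}|+|\jp{g_1,Kg_2}|=o(ch).
\end{gather}
\end{lemma}

\begin{proof}
Since $n\leq3$, integration of (\ref{truncation}) over $S$ gives
\begin{equation}
\label{Wp}
\int_S|W|^p\leq C\chi e^{p\epsilon y}L^2\delta^p .
\end{equation}
We also have $|W|\leq Cc\chi e^{\epsilon y}$ and $|Q+v|\leq C\omega$. With $\delta_1^2:=L^2\delta^p(c+\delta)^p$, these bounds imply
\begin{equation}
\label{g-L2}
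\|g_1(y)\|\leq Ce^{-\kappa|y|},\qquad \|g(y)\|\leq C\delta_1e^{(L-y)_+/2}.
\end{equation}
Here $\delta_1^2=o(ch)$, because $p\geq3$ and $c\geq h$.

The operator $K$ is convolution in $y$ with $e^{-|y|\sqrt A}/(2\sqrt A)$, where $A\geq1$. By the spectral theorem, $\Pi$ and $c\sqrt A\,\Pi$ are uniformly bounded on $L^2(S)$. Using $\partial_y^2K=AK-1$, we find for $i=1,2$ and $u\in L^2(S)$ that
\begin{gather*}
\|Kg_i(y)\|_*+\|c(k-i\partial_y)K\Pi g_i(y)\|_*\leq C\|g_i(y)\|+C\int e^{-|y-s|}\|g_i(s)\|\,ds,\\
\|ce^{iky}\Pi u\|_*\leq Ce^{\epsilon y}\|u\| .
\end{gather*}
Together with (\ref{splitting}), (\ref{wake}), and (\ref{g-L2}), this proves (\ref{w1}) and
\begin{equation}
\label{F-integral}
\cF\leq C\Big\|\int_{-\infty}^Le^{-iks}g(s)\,ds\Big\|^2\leq C .
\end{equation}
For $y<L$ we have $J\Pi g_2=0$, so $\|\cT g_2(y)\|_*+\|Kg_2(y)\|_*\leq C\delta_1e^{y-L}$. By (\ref{g-L2}), the left side of (\ref{cross}) is $O(\delta_1^2)$, as required. It now follows from (\ref{fixed}) that $\|w(y)\|_*\leq C\min(1,e^{\kappa y})$ for $y<L$. Since $w$ is bounded there, $\|g_y(y)\|\leq C\min(1,e^{\kappa y/2})$. One integration by parts in (\ref{F-integral}) gives $\cF\leq Cc^2L^2$.

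It remains to estimate $\cN$. For $r\geq L$ we have $P|B|^p\leq C(\eta^2\rho)^p$. For $r\leq L$ we have $\rho=\delta$, and we work in the variables $y'$, whose dimension is $m:=n-1\leq2$. The embedding $H^1(\R^m)\subset L^{2p}(\R^m)$, rescaled to the length $c$, gives
$$
c^{-m}\int_{r\leq1/(4h)}|B|^{2p}\leq C\big(c^{2-m}\cF\big)^p\leq C\cF^p .
$$
The region $r\geq1/(4h)$ contributes at most $h^p$, by the exponential decay of $B$. The function $u=P|B|^p$ depends only on $y'$ and satisfies $\|u\|+c^2\|\Delta_Su\|\leq C\||B|^p\|$. The interior $H^2$ estimate and the embedding $H^2\subset L^\infty$ on balls of radius $c$ in $\R^m$ give
$$
u\leq Cc^{-m/2}\||B|^p\|\leq C(\cF+h)^{p/2}\qquad\mbox{for }r\leq L .
$$
Dividing by $\delta^p$ completes the proof.
\end{proof}

The next lemma expresses the balance of the mass and of the Hamiltonian.

\begin{lemma}
\label{lem-balance}
If $\cN\leq1$, then
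\begin{equation}
\label{balance}
I_1=\frac c2\big[2hbM-\cF+o(h)\big],\qquad
I_2=ch\Big[\Big(\frac\gamma{p+1}-b\Big)H+o(1)\Big],
\end{equation}
where $C^{-1}-C\sqrt\cF\leq M\leq C$ and $H\geq C^{-1}$.
\end{lemma}

\begin{proof}
By (\ref{fixed}), $w=\cT g$. Since $\overline{f(w)}w$ is real, (\ref{cross}) gives
$$
I_1=\Im\jp{g_1,w}=-\Im\jp{w_1,g_1}+o(ch).
$$
Let $e(y):=\|w_1(y)\|_*^2$ and $\Phi_1:=Kg_1=w_1+ic(\partial_y-\epsilon)w_1$. We insert $g_1=(A-\partial_y^2)\Phi_1$ and integrate by parts once. The boundary terms vanish, since $\|\Phi_1(y)\|_*$ decays like $e^{-y}$ as $y\to+\infty$. Using (\ref{w1}), we obtain
$$
\Im\jp{w_1,g_1}=\frac c2\lim_{Y\to\infty}\int_{-\infty}^Y(e'-2\epsilon e)\,dy=\frac c2(\cF-2\epsilon M),\qquad
M:=\int_\R\big(e(y)-1_{y>0}\,e^{2\epsilon y}\cF\big)dy .
$$
By (\ref{w1}), $M\leq C$, and the half-line $y>0$ contributes at least $-C\sqrt\cF$. The half-line $y<0$ contributes at least $C^{-1}$, because $w_1$ is close to $Q$ in $L^2$ there. This proves the first formula.

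Next let $\Phi:=Kg=w+ic(w_y-\epsilon w)$. Since $K$ is symmetric, (\ref{cross}) gives $\Im\jp{g_1,\Phi}=o(ch)$. On the other hand,
$$
\Im\big(\overline{f(w)}\,\Phi\big)=c\Big(\frac{\partial_y|w|^{p+1}}{p+1}-\epsilon|w|^{p+1}\Big).
$$
Multiplying by $e^{-\gamma hy}$ and integrating over $y<L$, we get
$$
\Im\jp{g_1,\Phi}=-I_2+ch\Big(\frac\gamma{p+1}-b\Big)H+\frac{ce^{-\gamma hL}}{p+1}\int_S|w(L)|^{p+1},\qquad
H:=\int_{y<L}e^{-\gamma hy}|w|^{p+1}.
$$
The integral over $S$ is $O(L^2\delta^p)=o(h)$ by (\ref{Wp}), and $H\geq C^{-1}$ because $w$ is close to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-profile}]
Take a fixed point from Lemma \ref{lem-fixed}.

\emph{The truncation is inactive.} If $c=h$, then Lemma \ref{lem-flux} gives $\cF=o(h)$ and $\cN<1$, and Lemma \ref{lem-balance} gives $I_1>0$. By (\ref{update}) we would have $c'>c$. Hence $c>h$, and the condition $c'=c$ means that
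$$
\min(I_1,1-\cN)\geq0,\qquad\mbox{with equality if }c<\eta^4 .
$$
In particular $\cN\leq1$, so $w=\cT g$ and (\ref{balance}) holds. From $I_1\geq0$ we get $\cF\leq Ch$ and $I_1\leq Cch$. Lemma \ref{lem-flux} then improves the bound on $\cN$ to $\cN\leq C\eta<1$. Therefore $I_1=0$ if $c<\eta^4$.

\emph{The parameter $b$ is interior.} By (\ref{balance}), $I_2>0$ if $b=\gamma/(p+2)$ and $I_2<0$ if $b=\gamma/p$. Neither is compatible with $b'=b$. Hence $I_2=0$ and $b=\gamma/(p+1)+o(1)$.

\emph{The multipliers are controlled by $I_1$.} Since $Kg=w+ic(w_y-\epsilon w)$ and $I_2=0$,
$$
\Im\jp{\lambda q,w}=I_1,\qquad \Re\jp{\lambda q,w_y-\epsilon w}=-I_1/c .
$$
Move the derivative onto $q$ and use $w=Q+O(\eta)$ on the support of $q$. The matrix of this linear system for $\lambda$ is then $O(\eta)$-close to a fixed invertible diagonal matrix. Hence $|\lambda|\leq CI_1/c\leq Ch$.

\emph{The speed $c$ is interior.} Suppose that $c=\eta^4$ along a sequence $h\to0$. The functions $w=c^{-1}JKg$ are locally bounded and locally Lipschitz, uniformly in $h$. In the coordinates $(y,y')$, a subsequence converges locally uniformly to a function $w_\infty$ on $\R^n$. Since $\lambda\to0$, the limit solves (\ref{travel}) with speed $\eta^4$. Since $\cF\to0$, the wake $W$ tends to zero locally in $L^2$, so $|w_\infty-Q|\leq\eta\omega_0$. Thus $w_\infty$ is nonzero and exponentially localized, which contradicts Theorem \ref{thm-travel}.

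For all small $h$ we therefore have $c<\eta^4$, $I_1=0$, and $\lambda=0$, so $w$ solves (\ref{cylinder}). It is $O(e^{\kappa y})$ as $y\to-\infty$ and $O(e^{\gamma hy/p})$ as $y\to+\infty$. The function $U$ in (\ref{emden}) thus vanishes at the origin and obeys the bound in (\ref{profile}), because $\frac{d-2}2-\frac\gamma p=\frac{d+2}{2p}$. Since $|Kg|\leq C\min(1,e^{\kappa y})$, the function $\Phi_U:=i(\zeta+x\cdot\nabla)U$ tends to zero at the origin and at infinity. It solves $-\Delta\Phi_U=f(U)$ away from the origin, so it is the Newtonian potential of $f(U)$. Smoothness follows by iteration from $U(x)=-i\int_0^1t^{\zeta-1}\Phi_U(tx)\,dt$. The claims on $\alpha=\frac{d-2}2-b$ follow from $b<\gamma/p$, $b\to\gamma/(p+1)$, and $\gamma>0$.
\end{proof}

\section{Blow-up of smooth solutions}
\label{sec-5}

Fix a profile $(U,\zeta)$ from Theorem \ref{thm-profile} and a number $a$ with $\frac1\sigma<a<\frac{d_0+2}{2p}$. Set
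$$
\nu:=2\sigma\alpha-2>0,\qquad \delta:=2\sigma a-2\in(0,1),\qquad\mbox{so that}\quad pa=a+2+\delta<d_0 .
$$
Let $X$ be the closure of $C_c^\infty(\R^{d_0})$ in the norm $\|V\|_X:=\sup\jp y^a|V(y)|$. Then $U\in X$.

Given a small $T>0$, a large $R_0$, and any $\lambda_0\in(0,1/R_0]$, define for $\tau\geq0$
$$
t=T(1-e^{-\nu\tau}),\qquad \lambda=\lambda_0e^{-\tau},\qquad R=R_0e^\tau,\qquad
\mathsf A=(\nu T\lambda_0^2)^{-\frac1{2\sigma}}e^{\zeta\tau}.
$$
These satisfy $d\tau/dt=|\mathsf A|^{2\sigma}\lambda^2$ and $\lambda R\leq1$. If $d=d_0$, put $y=x/\lambda$. If $d>d_0$, write $x=(x',x'')\in\R^{d_0-1}\times\R^{d-d_0+1}$ and put $y=(x'/\lambda,\,|x''|/\lambda-R)$. The range $\Omega_\tau$ of $y$ is $\R^{d_0}$ in the first case and the half-space $\{y_{d_0}\geq-R\}$ in the second.

Let $u_b$ be the solution of (\ref{nls}) which corresponds to $\phi$. It keeps the symmetry of $\phi$ and is bounded on $[0,T]$ for small $T$. The function $u=u_b+\mathsf A\,V(\tau,y)$ solves (\ref{nls}) if and only if
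\begin{equation}
\label{similarity}
V_\tau+(\zeta+y\cdot\nabla)V=-iK_\tau\big(f(V)+g_\tau(V)\big)\quad\mbox{in }\Omega_\tau .
\end{equation}
Here the left side is understood along characteristics, and $K_\tau$ is the operator $(\lambda^2-\Delta)^{-1}$ on $\R^d$ in the variable $x/\lambda$. The term $g_\tau(V)$ is a sum of monomials in $V,\bar V$ of degrees $1\leq i<p$, with coefficients $O(|\mathsf A|^{i-p})$. We compare $K_\tau$ with the operator $K_\infty:=(-\Delta)^{-1}$ on $\R^{d_0}$.

\begin{lemma}
\label{lem-potential}
The following bounds hold uniformly in the parameters, with those for $K_\tau$ valid in $\Omega_\tau$.
\begin{itemize}
\item[(i)] If $|g|\leq(\lambda^2+\jp y^{-2})\jp y^{-a}$, then $|K_\tau g|\leq C\jp y^{-a}$.
\item[(ii)] If $|g|\leq\jp y^{-pa}$ on $\R^{d_0}$, then
$$
|K_\tau g|+|K_\infty g|+\jp y|\nabla K_\infty g|\leq C\jp y^{-a-\delta},\qquad
|K_\tau g-K_\infty g|\leq CR^{-\delta}\jp y^{-a}.
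$$
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $|y|$ is the distance from $x/\lambda$ to a point or a sphere of codimension $d_0$. For $s\leq r$, the set $\{|y|\leq s\}$ occupies a fraction $O((s/r)^{d_0})$ of any ball of radius $r$ in $\R^d$. For $0<q<d_0$, the mean of $\jp y^{-q}$ over such a ball is therefore at most $C(r+\jp y)^{-q}$, with $y$ evaluated at the center. The kernel of $K_\tau$ is radially decreasing, has integral $\lambda^{-2}$, and is dominated by the Newtonian kernel. Hence
$$
\lambda^2K_\tau\jp y^{-a}\leq C\jp y^{-a},\qquad
K_\tau\jp y^{-q}\leq C\int_0^\infty\frac{r\,dr}{(r+\jp y)^q}\leq C\jp y^{2-q}\quad(2<q<d_0).
$$
This proves (i). The first bound in (ii) follows in the same way.

For the last bound, let $\chi_R(y)=\chi(y/R)$ be a cutoff equal to $1$ for $|y|\leq R/4$ and supported in $|y|\leq R/2$. The Laplacian of $\R^d$ acts as $\Delta_y+\frac{d-d_0}{R+y_{d_0}}\partial_{y_{d_0}}$. Since $\lambda\leq1/R$ and $\delta<1$,
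$$
\big|(\lambda^2-\Delta_{\R^d})(\chi_RK_\infty g)-g\big|\leq CR^{-\delta}\jp y^{-a-2}.
$$
Now apply (i), and note that $|(1-\chi_R)K_\infty g|\leq CR^{-\delta}\jp y^{-a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
We have $|\mathsf A|^{-1}=\theta\lambda^{1/\sigma}$ with $\theta:=(\nu(T-t))^{1/(2\sigma)}\leq1$. Since $a>1/\sigma$, it follows that
$$
|\mathsf A|^{i-p}\jp y^{-ia}\leq\theta\,(\lambda^2+\jp y^{-2})\jp y^{-a},\qquad 1\leq i<p .
$$
By Lemma \ref{lem-potential}, equation (\ref{similarity}) takes the form
\begin{equation}
\label{perturbed}
V_\tau+(\zeta+y\cdot\nabla)V=-iK_\infty f(V)+\mathcal P_\tau(V).
\end{equation}
On bounded subsets of $X$, the norm and the Lipschitz constant of $\mathcal P_\tau$ are at most
$$
C(R^{-\delta}+\theta)\leq C\varepsilon_0e^{-\delta'\tau},\qquad
\varepsilon_0:=R_0^{-\delta}+T^{\frac1{2\sigma}},\qquad \delta':=\frac\delta{2\sigma},
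$$
uniformly in $\lambda_0$. If $d>d_0$, we extend $\mathcal P_\tau(V)$ to $\R^{d_0}$ by even reflection in $y_{d_0}=-R$, multiplied by a fixed cutoff function of $y_{d_0}/R$ which vanishes below $-3/2$. This preserves the bounds. By density and Lemma \ref{lem-potential}(ii), $\mathcal P_\tau$ takes values in $X$. In the variable $e^{-\tau}y$, equation (\ref{perturbed}) is an ordinary differential equation in $X$ with a continuous, locally Lipschitz right side. Its solutions restrict to solutions of (\ref{similarity}).

The profile $U$ is a steady state of (\ref{perturbed}) without $\mathcal P_\tau$. Hence the sequence $V_k:=V(k)-U$ satisfies
\begin{equation}
\label{discrete}
V_{k+1}=\mathsf SV_k+\mathcal R_k(V_k),
\end{equation}
where $\mathsf S$ is the time-one map of the real-linear equation $V_\tau+(\zeta+y\cdot\nabla)V=-iK_\infty f'(U)V$. By Gronwall's inequality, $\|\mathcal R_k(0)\|_X\leq C\varepsilon_0e^{-\delta'k}$, and $\mathcal R_k$ has Lipschitz constant $O(r_0+\varepsilon_0)$ on a small ball of radius $r_0$.

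The transport part of $\mathsf S$ is $V\mapsto e^{-\zeta}V(\cdot/e)$, and its norm is at most $e^{a-\alpha}<1$. By Duhamel's formula and Lemma \ref{lem-potential}(ii), the remaining part gains one derivative and the decay $\jp y^{-\delta}$, so it is compact. Outside any disk of radius larger than $e^{a-\alpha}$, the spectrum of the complexification of $\mathsf S$ thus consists of finitely many eigenvalues of finite multiplicity. Choose $\vartheta$ with $\max(e^{a-\alpha},e^{-\delta'})<\vartheta<1$ so that the circle of radius $\vartheta$ avoids the spectrum. Let $P_s$ and $P_u$ be the spectral projections for its interior and exterior.

Since $P_u$ has finite rank and $C_c^\infty$ is dense in $X$, there is a finite-dimensional real subspace $Y\subset C_c^\infty$ which $P_u$ maps isomorphically onto $P_uX$. Take $\widetilde U\in C_c^\infty$ close to $U$. For a sequence with $\sup_k\vartheta^{-k}\|V_k\|_X\leq r_0$, determine $\varphi\in Y$ from
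$$
P_u(\widetilde U-U+\varphi)=-\sum_{i\geq0}\mathsf S^{-1-i}P_u\mathcal R_i(V_i),
$$
and define a new sequence by
$$
V_k'=\mathsf S^kP_s(\widetilde U-U+\varphi)+\sum_{i<k}\mathsf S^{k-1-i}P_s\mathcal R_i(V_i)-\sum_{i\geq k}\mathsf S^{k-1-i}P_u\mathcal R_i(V_i).
$$
In the weighted supremum norm, this map has Lipschitz constant $O(r_0+\varepsilon_0)$, and the image of zero has size $O(\|\widetilde U-U\|_X+\varepsilon_0)$. We fix a small $r_0$, then $\widetilde U$, and then take $R_0$ large and $T$ small. The map becomes a contraction of the ball. Its fixed point solves (\ref{discrete}) with $V(0)=\widetilde U+\varphi$. The corresponding solution of (\ref{perturbed}) is global in $\tau$ and converges to $U$ in $X$.

The functions $V(0)$ lie in a bounded subset of a fixed finite-dimensional subspace of $C_c^\infty$. For large $R_0$ they are supported in $|y|<R_0/2$. Therefore $u(0)-u_b(0)=\mathsf A(0)V(0)$ belongs to $C_c^\infty(\R^d)$, and for $s\geq0$
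$$
\|u(0)-u_b(0)\|_{H^s}\leq C(s,T,R_0)\,\lambda_0^{\frac d2-\frac1\sigma-s}.
$$
This tends to zero with $\lambda_0$ when $s<\frac d2-\frac1\sigma$. The function $u$ solves (\ref{nls}) in $C_b^0$ on $[0,T)$, so by Section \ref{sec-2} it is the unique smooth solution with this datum. Finally,
$$
\|u(t)\|_{L^\infty}=|\mathsf A|\big(\|U\|_{L^\infty}+o(1)\big)\qquad\mbox{as }t\to T^-,
$$
and $|\mathsf A|$ is a constant multiple of $(T-t)^{-\alpha/\nu}$. Returning from $u$ to $\psi$ gives (\ref{rate}) with $\beta=\alpha/\nu$.
\end{proof}

\section{Discussion}
\label{sec-6}

For polynomial nonlinearities, Theorems \ref{thm-global} and \ref{thm-blowup} settle the regularity problem for (\ref{nls-ext}): the bounded dispersion relation prevents singularities exactly when $(d-2)\sigma\leq2$. The defocusing sign offers no protection beyond this threshold, because at small scales it differs from the focusing sign only by complex conjugation.

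Three questions remain open. The first concerns non-integer $\sigma$. The proof of Theorem \ref{thm-travel} relies on the convolution structure of a polynomial, and a different argument is needed to show that the drag is nonzero in general.

The second is the stability of the collapse. Section \ref{sec-5} shows that the linearized flow has only finitely many non-decaying directions, but does not count them. We expect a thin ring to be unstable under perturbations which break its rotational symmetry, so the generic singularity may look different.

The third concerns dimensions $d>d_0$, where our solutions concentrate on a sphere of dimension $d-d_0$. A decaying profile on $\R^d$ itself would give concentration at a point and would remove the symmetry assumption on the background in Theorem \ref{thm-blowup}.

\end{document}
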